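\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\rmax}{\operatorname{M}_\eta}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}

\title{Horo-Tightness and Tightness of Hypersurfaces\\ in Hyperbolic Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

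\begin{document}
\maketitle

\begin{abstract}
A closed hypersurface of hyperbolic space is \emph{horo-tight} if its nondegenerate Busemann functions have as few critical points as its homology allows, and \emph{tight} if the same holds for the signed distances to hyperplanes. Cecil and Ryan showed that tight implies horo-tight. Buosi, Izumiya and Ruas proved the converse for spheres, and Izumiya conjectured that it extends to other closed manifolds. We disprove this conjecture for hypersurfaces of every dimension $n\ge2$, and we identify exactly what is missing: a horo-tight hypersurface is tight if and only if each simple principal curvature lying in $(-1,1)$ has zero derivative in its own principal direction. On every manifold that is not a topological sphere, this condition fails on an open and dense set of horo-tight immersions. We also settle the existence problem for surfaces. Every closed orientable surface has a tight embedding in $\HH^3$, while no nonorientable surface has even a horo-tight immersion, in contrast with Kuiper's nonorientable tight surfaces in $\R^3$.
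\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{The Euclidean theory}

Let $M$ be a closed connected manifold, and let $\beta(M)$ be the sum of its Betti numbers mod $2$. Every Morse function on $M$ has at least $\beta(M)$ critical points. An immersion of $M$ into Euclidean space is called tight if all its nondegenerate linear height functions attain this bound. The notion goes back to Chern and Lashof \cite{CL} and to Kuiper \cite{Kuiper70}, and it extends convexity to manifolds other than spheres. For surfaces it says that no plane cuts the surface into more than two pieces.

The Euclidean existence problem for surfaces has a complete answer. Every orientable surface embeds tightly in $\R^3$, and every nonorientable surface with Euler characteristic $\chi\le-2$ has a tight immersion; the three remaining surfaces have none \cite{Kuiper61,Haab,CRbook}. If planes are replaced by all round spheres, one obtains the far more rigid notion of tautness, which in $\R^3$ allows only round spheres and cyclides of Dupin \cite{Banchoff}.

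\subsection{The hyperbolic question and earlier work}

In hyperbolic space a linear function has two natural substitutes. One is the signed distance to a totally geodesic hyperplane. The other is a Busemann function, whose level sets are horospheres. Cecil and Ryan \cite{CR79} introduced the two corresponding notions, \emph{tightness} and \emph{horo-tightness}, and showed that the first implies the second. In their book they asked for the horo-tight immersions of spheres \cite[p.~236]{CRbook}.

Buosi, Izumiya and Ruas \cite{BIRspheres} answered that question by proving that a horo-tight sphere is tight. On this evidence, Izumiya \cite[Section 1]{IzumiyaSurvey} conjectured that horo-tightness implies tightness for closed manifolds in general. Horo-tightness is also the equality case of the horospherical Chern--Lashof inequalities \cite{BIRtotal,ST}, and it is the hyperbolic case of lightlike tightness in Minkowski space \cite{IzumiyaLight}. Solanes and Teufel \cite{ST} developed a theory of top-sets and drop-sets for horo-tight immersions. We know of no earlier counterexample to the conjecture, and of no earlier determination of the surfaces that admit horo-tight immersions.

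\subsection{The curvatures that horospheres miss}

A tangent horosphere has degenerate contact with a hypersurface exactly where a principal curvature equals $\pm1$. A tangent equidistant hypersurface has constant curvature $\kappa\in(-1,1)$, and its contact is degenerate where a principal curvature equals $\kappa$. Counting critical points of Busemann functions therefore constrains a hypersurface along the locus where a curvature is $\pm1$. Tightness constrains it on the whole open band where some curvature lies strictly between these values.

On a tight sphere this band is empty. On any other manifold it cannot be empty, and we show that the hypersurface can be moved freely there without losing horo-tightness. The same range of curvatures also restricts the topology. A horo-tight surface in $\HH^3$ always has a principal curvature of absolute value at least $1$. Its saddle regions therefore contain no umbilics, and this is what ultimately forces orientability.

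\subsection{Main results and their scope}

We prove three groups of results.

First, we determine the exact difference between the two notions. A hypersurface is tight if and only if it is horo-tight and satisfies a local condition of Dupin type on the band (Theorem \ref{thm:criterion}). If $M$ is not homeomorphic to a sphere, the non-tight immersions are open and dense among the horo-tight ones (Theorem \ref{thm:generic}). Thus the conjecture fails on every non-spherical manifold that carries a horo-tight hypersurface immersion.

Second, we construct tight embeddings of spheres with any number of handles in $\HH^{n+1}$, for all $n\ge2$ (Theorem \ref{thm:handles}). These give embedded counterexamples in every such dimension and, for surfaces, in every positive genus.

Third, we describe the structure of an arbitrary smooth horo-tight surface in $\HH^3$ (Theorem \ref{thm:structure}). It follows that a closed surface has a horo-tight immersion in $\HH^3$ if and only if it is orientable (Corollary \ref{cor:classification}).

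All results concern codimension one. Table \ref{tab:scope} lists their hypotheses.

\begin{table}[ht]
\caption{Hypotheses of the main results.}\label{tab:scope}
\centering\small
\begin{tabular}{lll}
\toprule
\textbf{Result} & \textbf{Ambient space} & \textbf{Manifold}\\
\midrule
Criterion for tightness (Thm.~\ref{thm:criterion}) & $\HH^{n+1}$ & Any\\
Generic failure of tightness (Thm.~\ref{thm:generic}) & $\HH^{n+1}$, $n\ge2$ & Not a topological sphere\\
Tight embeddings (Thm.~\ref{thm:handles}) & $\HH^{n+1}$, $n\ge2$ & Sphere with $g$ handles\\
Structure and orientability (Thm.~\ref{thm:structure}) & $\HH^3$ & Any surface\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Organization}

Section \ref{sec:background} sets up height functions and the hyperbolic Gauss map. Section \ref{sec:gap} compares the two notions of tightness. Section \ref{sec:handles} constructs examples with handles, and Section \ref{sec:surfaces} treats surfaces. Section \ref{sec:discussion} discusses related results and open problems. Complete proofs are given in the appendices.

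\section{Height functions, horospheres, and the Gauss map}\label{sec:background}

Throughout, $M$ is a closed connected smooth $n$-manifold, $f:M\to\HH^{n+1}$ is a smooth immersion, and homology has coefficients in $\mathbb Z_2$.

\subsection{Height functions and tightness}

We use the hyperboloid model $\HH^{n+1}=\{p\in\R^{n+1,1}:\langle p,p\rangle=-1,\ p_0>0\}$. For $v\in\R^{n+1,1}$, put
\[
\ell_v(p):=-\langle v,p\rangle,\qquad h_v:=\ell_v\circ f .
\]
If $v$ is null and future-directed, then $\log\ell_v$ is a Busemann function of the ideal point $[v]$, and the sublevel sets of $\ell_v$ are the horoballs centered at $[v]$. If $v$ is a unit spacelike vector, then $\ell_v$ is the hyperbolic sine of the signed distance to the hyperplane $v^\perp$. In the Poincar\'e ball, the level sets in these two cases are the spheres tangent to the ideal boundary and the spheres (or planes) crossing it, respectively.

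A Morse function on $M$ is \emph{perfect} if it has exactly $\beta(M)$ critical points. It then has exactly $\dim H_i(M)$ critical points of index $i$. We use the standard fact \cite{Kuiper70,CRbook} that a Morse function $h$ is perfect if and only if
\begin{equation}\label{eq:inject}
H_*(\{h\le c\})\to H_*(M)\ \text{ is injective for every regular value }c .
\end{equation}

\begin{definition}[Cecil--Ryan]
The immersion $f$ is \emph{horo-tight} if $h_v$ is perfect for every null $v$ for which it is a Morse function. It is \emph{tight} if the same holds for every spacelike $v$.
\end{definition}

\begin{remark}
Some authors replace $\beta(M)$ by the least number of critical points of a Morse function on $M$. The two numbers agree for all surfaces and for the manifolds of Section \ref{sec:handles}. Our counterexamples and our classification of surfaces therefore hold under either convention.
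\end{remark}

\subsection{Critical points and the hyperbolic Gauss map}

Let $N\to M$ be the double cover of unit normals $(x,\nu)$, and let $A=A_\nu$ be the shape operator, so that $d\nu=-df\circ A$. With this sign, a geodesic sphere of radius $r$ has $A=(\coth r)I$ for its inward normal. A point $x$ is critical for $h_v$ if and only if $v=af(x)+b\nu$ for some $a,b\in\R$. The Gauss formula then gives
\begin{equation}\label{eq:hess}
\Hess_x h_v=aI-bA_\nu .
\end{equation}
The vector $v$ is null when $|a|=|b|$ and spacelike when $|a|<|b|$.

The \emph{hyperbolic Gauss map} is
\[
G:N\to\partial\HH^{n+1}\cong S^n,\qquad G(x,\nu):=[f(x)+\nu].
\]
For null $v$, the critical points of $h_v$ correspond bijectively to the points of $G^{-1}([v])$. Since $d(f+\nu)=df\circ(I-A_\nu)$, the map $G$ is a local diffeomorphism at $(x,\nu)$ exactly when $1$ is not an eigenvalue of $A_\nu$. Hence $h_v$ is Morse if and only if $[v]$ is a regular value of $G$.

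\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item The vectors $v$ for which $h_v$ is Morse are open and dense in $\R^{n+1,1}$ and in the null cone. The number of critical points is locally constant on this set.
\item Every tight immersion is horo-tight \cite{CR79}.
\item The non-tight immersions form an open set in the $C^2$ topology.
\end{enumerate}
\end{lemma}

\section{The gap between horo-tightness and tightness}\label{sec:gap}

\subsection{A criterion for tightness}

A principal curvature that is simple at a point is a smooth function near that point, so the following definition makes sense.

\begin{definition}
The immersion $f$ satisfies the \emph{band condition} if $e(\kappa)=0$ whenever $\kappa$ is a principal curvature that is simple at a point $x$, with $\kappa(x)\in(-1,1)$, and $e\in T_xM$ is a corresponding principal vector.
\end{definition}

\begin{theorem}[Criterion]\label{thm:criterion}
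An immersion $f:M\to\HH^{n+1}$ is tight if and only if it is horo-tight and satisfies the band condition.
\end{theorem}

\begin{proof}[Proof sketch]
If the band condition fails, a spacelike height function has a fold singularity. A nearby height function then has critical points that can be removed by a local modification, so it is not perfect. If the condition holds, the degenerate spacelike vectors form a set of codimension at least two. The number of critical points is then the same for all other spacelike vectors, and it can be read off near the null cone. See Appendix \ref{app:gap}.
\end{proof}

\subsection{Local flexibility}

Horo-tightness imposes no local condition at all away from the curvatures $\pm1$.

\begin{proposition}\label{prop:flex}
Let $f$ be horo-tight, and let $D\subset M$ be a smooth closed disc on which no principal curvature equals $1$ or $-1$. Every immersion that is sufficiently $C^2$-close to $f$, and agrees with $f$ outside a compact subset of the interior of $D$, is horo-tight.
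\end{proposition}

\begin{example}[A torus with a bump]\label{ex:torus}
Rotate a geodesic circle of radius $r$ about a coplanar geodesic at distance $R>r$ from its center. The resulting torus in $\HH^3$ is tight, by the count in Step 3 of Appendix \ref{app:handles}. One principal curvature is $\coth r>1$. The other runs from $\coth(R+r)$ on the outer equator to $-\coth(R-r)$ on the inner one, so it vanishes on some parallel. By Proposition \ref{prop:flex}, every small bump supported near a point of this parallel leaves the torus horo-tight. By Lemma \ref{lem:graph}, the bump can be chosen to violate the band condition. The new torus is embedded and horo-tight, but it is not tight.
\end{example}

\subsection{Generic failure of tightness}

For a general hypersurface, a second principal curvature might equal $\pm1$ throughout the band. We remove this degeneracy by a conformal contraction.

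\begin{lemma}\label{lem:shrink}
Regard $f$ as a map into the Poincar\'e ball, and let $f_t:=tf$ for $0<t<1$. If $f$ is tight, then $f_t$ is horo-tight. Moreover, for each $x\in M$ there are only finitely many $t$ for which $f_t$ has a principal curvature equal to $\pm1$ at $x$.
\end{lemma}

\begin{theorem}[Generic failure]\label{thm:generic}
Suppose that $M$ is not homeomorphic to a sphere. In the space of horo-tight immersions $M\to\HH^{n+1}$, with the $C^\infty$ topology, the immersions that are not tight form an open and dense subset.
\end{theorem}

The hypothesis cannot be dropped, since horo-tight immersions of $S^n$ are tight \cite{BIRspheres}.

\section{Tight hypersurfaces with handles}\label{sec:handles}

Theorem \ref{thm:generic} has content only for manifolds that admit a horo-tight immersion. We now supply such manifolds in every dimension.

\begin{theorem}\label{thm:handles}
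For all $n\ge2$ and $g\ge1$, the space $\HH^{n+1}$ contains a tight embedded hypersurface homeomorphic to the connected sum of $g$ copies of $S^1\times S^{n-1}$.
\end{theorem}

\begin{proof}[Proof sketch]
Choose $g$ disjoint geodesics passing close to one point, in different directions. For each of them, intersect two horoballs centered at its endpoints to form a thin lens. The intersection of the $g$ lenses is a convex body that is rotationally symmetric near each axis. Drill a tunnel with horocyclic profile along each axis, and smooth the corners. Each tunnel adds exactly two critical points to a generic spacelike height function. See Appendix \ref{app:handles}.
\end{proof}

Embeddings form an open set, so Lemma \ref{lem:basic} and Theorems \ref{thm:generic} and \ref{thm:handles} combine to give the following.

\begin{corollary}\label{cor:counter}
For all $n\ge2$ and $g\ge1$, there is an embedded orientable hypersurface of $\HH^{n+1}$, homeomorphic to the connected sum of $g$ copies of $S^1\times S^{n-1}$, that is horo-tight but not tight.
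\end{corollary}

\section{Horo-tight surfaces and orientability}\label{sec:surfaces}

In this section $n=2$. For each ideal point $\xi$, let $v_\xi$ be the future-directed null vector representing $\xi$ and normalized by $\min_M h_{v_\xi}=1$. It depends continuously on $\xi$. Define
\[
E_\xi:=\{p\in\HH^3:\ell_{v_\xi}(p)=1\},\qquad T_\xi:=f^{-1}(E_\xi),\qquad O:=\bigcup_\xi T_\xi .
\]
Thus $E_\xi$ bounds the largest open horoball centered at $\xi$ that misses $f(M)$, and $T_\xi$ is its \emph{contact set}. The horosphere $E_\xi$ is intrinsically a Euclidean plane, and segments, convex curves and convex hulls in $E_\xi$ refer to this structure.

\begin{theorem}[Structure]\label{thm:structure}
Let $f:M\to\HH^3$ be a horo-tight immersion of a closed connected surface.
\begin{enumerate}
\item The sets $T_\xi$ are pairwise disjoint. Each is mapped injectively onto a point, a segment, or a smooth closed convex curve in $E_\xi$. The last case occurs for only finitely many $\xi$.
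\item The set $O$ is a compact subsurface bounded by these closed curves. The closure of each component of $M\setminus O$ is an annulus on which the principal curvatures satisfy $\lambda_1\ge1$ and $\lambda_2\le-1$.
\item The unit normal on $O$ that points toward $\xi$ along $T_\xi$ extends to a continuous unit normal on $M$. In particular, $M$ is orientable.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof sketch]
Tilting the horosphere $E_\xi$ shows that $T_\xi$ has the two-piece property in that plane, which determines its shape. Outside $O$ the surface has no umbilics, so each complementary piece has Euler characteristic zero. A maximum principle excludes M\"obius bands. Each remaining piece is an annulus, and we slice it by the pencil of surfaces spanned by its two boundary horospheres. The rotation number of the slices is constant, and this forces the normals at the two ends to match. See Appendix \ref{app:surfaces}.
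\end{proof}

A geodesic sphere is tight, by Lemma \ref{lem:convex}. Together with Lemma \ref{lem:basic} and Theorems \ref{thm:handles} and \ref{thm:structure}, this solves the existence problem.

\begin{corollary}[Classification]\label{cor:classification}
For a closed connected surface $M$, the following are equivalent:
\begin{enumerate}
\item $M$ is orientable;
\item $M$ has a tight embedding in $\HH^3$;
\item $M$ has a horo-tight immersion in $\HH^3$.
\end{enumerate}
\end{corollary}

\section{Discussion}\label{sec:discussion}

\subsection{Relation to the Euclidean and taut theories}

Several of our tools have classical models. The necessity of the band condition is the analogue of the theorem that taut submanifolds are Dupin \cite{Pinkall}. The tilting argument, and the decomposition of a surface into an outer part and saddle regions, follow Kuiper's method of top-sets \cite{Kuiper61,CRbook}. Its horospherical version is due to Solanes and Teufel \cite{ST}. We have not had access to the full text of \cite{ST}; we prove everything we need about contact sets and claim no novelty for their elementary properties. The last step of Theorem \ref{thm:structure} is a counterpart of Kuiper's exclusion of the tight Klein bottle.

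The outcome differs from both Euclidean theories. Tight surfaces in $\R^3$ may be nonorientable, while taut surfaces have genus at most one. Tight and horo-tight surfaces in $\HH^3$ lie strictly in between: every genus occurs, but only for orientable surfaces. In particular, a small copy of one of Kuiper's nonorientable surfaces cannot be perturbed into a horo-tight one, although hyperbolic space is almost Euclidean at small scales.

\subsection{Open problems}

\noindent\textbf{Higher codimension.} Proposition \ref{prop:flex} uses the fact that a point of a hypersurface has only two unit normals. In higher codimension the normal sphere is connected, and our perturbation is not available. We do not know whether horo-tightness implies tightness there.

\smallskip
\noindent\textbf{Analytic hypersurfaces.} Our counterexamples are made with compactly supported perturbations. Is there a real analytic horo-tight hypersurface that violates the band condition?

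\smallskip
\noindent\textbf{Orientability in higher dimensions.} The proof of Theorem \ref{thm:structure} is two-dimensional. Must a horo-tight hypersurface of $\HH^{n+1}$ be orientable when $n\ge3$?

\appendix

\section{Auxiliary lemmas}\label{app:lemmas}

Fix $(x,\nu)\in N$ and an orthonormal basis $e_1,\dots,e_n$ of principal vectors at $x$, with principal curvatures $k_1,\dots,k_n$. The functions $y_i:=\langle e_i,f\rangle$ are coordinates on $M$ near $x$, and
\[
f=\sqrt{1+|y|^2+u(y)^2}\;f(x)+\sum_i y_ie_i+u(y)\,\nu
\]
for a smooth function $u$.

\begin{lemma}\label{lem:graph}
We have $u(y)=\frac12\sum_i k_iy_i^2+u_3(y)+O(|y|^4)$, where $u_3$ is a cubic form. If $k_1$ is simple and $\kappa$ is the principal curvature with $\kappa(x)=k_1$, then $e_1(\kappa)=\partial_1^3u(0)$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a unit-speed geodesic of $M$ starting at $x$ with velocity $e$. Then $(f\circ\gamma)''=\langle A\gamma',\gamma'\rangle\nu+f$. It follows that $y(\gamma(t))=te+O(t^3)$ and
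\[
u(y(\gamma(t)))=\tfrac12\langle Ae,e\rangle t^2+\tfrac16\langle(\nabla_eA)e,e\rangle t^3+O(t^4).
\]
For a simple eigenvalue, $e_1(\kappa)=\langle(\nabla_{e_1}A)e_1,e_1\rangle$.
\end{proof}

We smooth corners with the regularized maximum \cite[Lemma I.5.18]{Demailly}
\[
\rmax(t_1,\dots,t_r):=\int\max_a(t_a+s_a)\prod_a\vartheta(s_a)\,ds,
\]
where $\vartheta$ is a smooth even probability density supported in $[-\eta,\eta]$. This function is smooth and convex, and its partial derivatives are nonnegative with sum $1$. It satisfies $\max\le\rmax\le\max+\eta$ and $\rmax(t)=t$. An argument that lies at least $2\eta$ below the largest one can be deleted without changing the value.

\begin{lemma}\label{lem:convex}
Let $v_1,\dots,v_r$ be future-directed null or timelike vectors, and let $F:=\rmax(\ell_{v_1}-c_1,\dots,\ell_{v_r}-c_r)$ on $\HH^m$, $m\ge2$. Suppose that $K:=\{F\le0\}$ is compact and that $F<0$ somewhere. Then $\{F=0\}$ is a smooth convex sphere, and $\ell_v$ has exactly two critical points on it for every spacelike $v$.
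\end{lemma}

\begin{proof}
The function $F$ is geodesically convex, so $K$ is convex. It is also the restriction of a convex function on $\R^{m,1}$. Let $F(p)=0$. The differential of that function at $p$ is $\ell_w$, where $w$ is a convex combination of the $v_a$ and hence is future-directed and not spacelike. By convexity,
\[
\ell_w(q)-\ell_w(p)\le F(q)\le0\qquad\text{for }q\in K .
\]
The left side is negative for some $q$, so $w$ is not a multiple of $p$. Hence $\{F=0\}$ is smooth at $p$, and $w$ is a positive multiple of $\kappa'p+\nu$, where $\nu$ is the inward unit normal and $\kappa'\ge1$. For $|\kappa|<1$ and $q\in K$ we obtain
\[
\ell_{\kappa p+\nu}(q)=\ell_{\kappa'p+\nu}(q)-(\kappa'-\kappa)\cosh d(p,q)\le\kappa,
\]
with equality only at $q=p$. If $p$ is critical for $\ell_v$ with $v$ spacelike, then $v$ is a nonzero multiple of such a vector $\kappa p+\nu$. So $p$ is the unique maximum or the unique minimum of $\ell_v$ on $K$.
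\end{proof}

We also use an elementary principle. Suppose that compact connected sets $X_k\subset M$ contain a compact set $X$, and that every limit point of every sequence $x_k\in X_k$ lies in $X$. Then $X$ is connected or empty. Indeed, disjoint neighborhoods of two parts of $X$ would separate $X_k$ for large $k$.

\begin{lemma}[Two-piece property]\label{lem:tpp}
If $f$ is horo-tight and $v$ is null, then the sets $\{h_v\le c\}$ and $\{h_v\ge c\}$ are connected or empty for every $c$. In particular, a strict local minimum of $h_v$ is its unique global minimum.
\end{lemma}

\begin{proof}
Replacing $v$ by $-v$ if necessary, we need only treat sublevel sets. Choose null vectors $v_k\to v$ with $h_{v_k}$ Morse, and regular values $c_k\to c$ of $h_{v_k}$ with $c_k\ge c+\max|h_{v_k}-h_v|$. A perfect Morse function has a single local minimum, so $\{h_{v_k}\le c_k\}$ is connected or empty. Apply the principle above. Finally, a strict local minimum is an isolated point of its own sublevel set.
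\end{proof}

\section{Proofs for Sections \ref{sec:background} and \ref{sec:gap}}\label{app:gap}

Let $\mathcal N:=\{(x,v):v\perp df(T_xM)\}$, a manifold of dimension $n+2$, and let $\Psi:\mathcal N\to\R^{n+1,1}$ be the projection $\Psi(x,v)=v$. At $(x,af+b\nu)$, the corank of $d\Psi$ equals the nullity of $aI-bA_\nu$. By \eqref{eq:hess}, $h_v$ is Morse exactly when $v$ is a regular value of $\Psi$.

\subsection{Proof of Lemma \ref{lem:basic}}

\begin{proof}
Density in (1) follows from Sard's theorem, applied to $\Psi$ and to $G$. A function that is $C^2$-close to a Morse function on $M$ is Morse and has the same number of critical points. This gives the rest of (1), and it gives (3). It also gives (2), because every null vector is a limit of spacelike vectors.
\end{proof}

\subsection{Proof of Theorem \ref{thm:criterion}}

\begin{proof}
\textbf{Step 1: a failure of the band condition produces a fold.} Suppose that the band condition fails at $x$. In the coordinates of Lemma \ref{lem:graph}, $k_1\in(-1,1)$ is simple and $c:=\partial_1^3u(0)\ne0$. The vector $v:=k_1f(x)+\nu$ is spacelike, and
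\[
h_v=k_1\sqrt{1+|y|^2+u^2}-u=k_1+\tfrac12\sum_{i\ge2}(k_1-k_i)y_i^2-u_3(y)+O(|y|^4).
\]
By the implicit function theorem, on a small compact neighborhood $U$ of $x$ the equations $\partial_ih_v=0$, $i\ge2$, define a curve $(y_2,\dots,y_n)=\varphi(y_1)$ with $\varphi=O(y_1^2)$. Along this curve,
\[
\partial_1h_v=-\tfrac c2y_1^2+O(|y_1|^3).
\]
After shrinking $U$, the point $x$ is therefore the only critical point of $h_v$ in $U$. Moreover, $h_{v+\varepsilon e_1}=h_v-\varepsilon y_1$ has no critical point in $U$ when $\varepsilon c>0$.

\step{Step 2: a fold contradicts tightness.} Fix a cutoff function $\zeta$ supported in the interior of $U$ and equal to $1$ on an open neighborhood $U_1$ of $x$. If $k'$ is close to $k_1$ but different from it, then $x$ is a nondegenerate critical point of $h_{k'f(x)+\nu}$. Perturbing this vector, we find spacelike vectors $v'$ arbitrarily close to $v$ such that $h_{v'}$ is Morse and has a critical point in $U_1$. For $\varepsilon c>0$, put
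\[
\tilde h:=(1-\zeta)h_{v'}+\zeta h_{v+\varepsilon e_1}.
\]
This function has no critical point in $U_1$. If $|\varepsilon|$ and $v'-v$ are small, it has none in $U\setminus U_1$ either, because it is $C^1$-close to $h_v$. Outside the support of $\zeta$ it equals $h_{v'}$. So $\tilde h$ is a Morse function with fewer critical points than $h_{v'}$, and $h_{v'}$ is not perfect. Together with Lemma \ref{lem:basic}(2), this proves necessity.

\step{Step 3: sufficiency.} Assume that $f$ is horo-tight and satisfies the band condition. Let $\mathcal S$ be the connected open set of spacelike vectors, and let $\Delta\subset\mathcal S$ be the relatively closed set of critical values of $\Psi$. We use the following form of Sard's theorem \cite[3.4.3]{Federer}: under a $C^\infty$ map, the set where the differential has rank at most $r$ has an image of Hausdorff dimension at most $r$.

The points where $d\Psi$ has corank at least two thus contribute a set of dimension at most $n$ to $\Delta$. The rest of $\Delta$ is covered by the images of countably many maps
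\[
(x,b)\mapsto b\,\bigl(\kappa(x)f(x)+\nu(x)\bigr),
\]
where $\kappa$ is a locally defined simple principal curvature with values in $(-1,1)$. The derivative of such a map along the principal vector $e$ is $b\,e(\kappa)f=0$. The map therefore has rank at most $n$, and $\dim\Delta\le n$.

A relatively closed set of zero $(n+1)$-dimensional measure does not disconnect a connected open subset of $\R^{n+2}$. So $\mathcal S\setminus\Delta$ is connected, and the number of critical points of $h_v$ is constant on it. Taking $v$ close to a null vector whose height function is Morse shows that this number is $\beta(M)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:flex}}

\begin{proof}
Let $f'$ be the perturbed immersion. Identify its unit normal bundle with $N$, and let $G'$ be its Gauss map. Over $D$, the cover $N$ consists of two discs $D_+$ and $D_-$, and $G$ is a local diffeomorphism on each of them.

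The map $G'$ is $C^1$-close to $G$ and agrees with it outside a compact subset of the interiors of $D_\pm$. On each disc, $G$ and $G'$ are therefore homotopic relative to the boundary, and their Jacobians have the same constant sign. For $\xi\notin G(\partial D_+\cup\partial D_-)$, the two maps have equal degree at $\xi$ on each disc, hence equally many preimages of $\xi$. So $\#G'^{-1}(\xi)=\#G^{-1}(\xi)=\beta(M)$ for almost every $\xi$. By Lemma \ref{lem:basic}(1), the count is $\beta(M)$ at every regular value of $G'$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:shrink}}

\begin{proof}
Let $h$ be a Busemann function restricted to $f_t$, and assume that $h$ is Morse. We verify \eqref{eq:inject}. Let $c$ be a regular value for which $\{h\le c\}$ is neither empty nor all of $M$. Then $\{h\le c\}=f^{-1}(B)$, where $B$ is a closed Euclidean ball internally tangent to the sphere of radius $1/t$ about the origin.

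The sphere $\partial B$ meets $f(M)$, and it contains a point of norm $1/t>1$. It therefore crosses the unit sphere. Hence $f^{-1}(B)=\{h_w\le c'\}$ for some spacelike $w$, and $c'$ is a regular value of $h_w$. Choose $w'$ close to $w$ with $h_{w'}$ Morse. Then $c'$ is a regular value of $h_{w'}$, and $\{h_{w'}\le c'\}$ is isotopic in $M$ to $\{h_w\le c'\}$. Since $f$ is tight, its homology injects into that of $M$. Thus $h$ is perfect.

For the second claim, let $p=f(x)$, let $\mathbf n$ be a Euclidean unit normal at $x$, and let $k^E$ be a Euclidean principal curvature of $f$ at $x$. By the formula for a conformal change of metric, the corresponding hyperbolic principal curvature of $f_t$ is
\[
k(t)=\frac{1-t^2|p|^2}{2t}\,k^E-t\,(p\cdot\mathbf n).
\]
Each of the expressions $t\,(k(t)\mp1)$ is a polynomial in $t$ with linear coefficient $\mp1$, so it has finitely many zeros.
\end{proof}

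\subsection{Proof of Theorem \ref{thm:generic}}

\begin{proof}
Openness is Lemma \ref{lem:basic}(3). For density, it suffices to approximate a tight immersion $f$ by horo-tight immersions that are not tight.

\step{Step 1: the band is not empty.} Suppose that no principal curvature lies in $(-1,1)$. At a point of $M$ farthest from a fixed point of $\HH^{n+1}$, the operator $A$ is definite. Since $M$ is connected and $A$ is never singular, it is definite everywhere, with all eigenvalues of absolute value at least $1$. By \eqref{eq:hess}, a Morse function $h_v$ with $v$ spacelike has only critical points of index $0$ and $n$. Being perfect, it has exactly two. By Reeb's theorem \cite[Theorem 4.1]{Milnor}, $M$ is then homeomorphic to a sphere, contrary to assumption. So some principal curvature at some point $x$ lies in $(-1,1)$.

\step{Step 2: perturbation.} By Lemma \ref{lem:shrink}, we may choose $t<1$ arbitrarily close to $1$ such that $f_t$ is horo-tight, has a principal curvature $k_1\in(-1,1)$ at $x$, and has no principal curvature equal to $\pm1$ at $x$. The last property holds on a small disc $D$ around $x$.

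Write $f_t$ near $x$ as in Lemma \ref{lem:graph}, and replace $u$ by
\[
u+\zeta(y)\Bigl(\delta_1y_1^3+\sum_{i\ge2}\delta_iy_i^2\Bigr),
\]
where $\zeta$ is a cutoff function supported in the interior of $D$ and equal to $1$ near $x$. There are arbitrarily small $\delta_i$ for which $k_1$ becomes simple and $\partial_1^3u(0)$ becomes nonzero. The new immersion is horo-tight by Proposition \ref{prop:flex}. It violates the band condition, so by Theorem \ref{thm:criterion} it is not tight.
\end{proof}

\section{Proof for Section \ref{sec:handles}}\label{app:handles}

\begin{proof}[Proof of Theorem \ref{thm:handles}]
Let $\epsilon_0,\dots,\epsilon_{n+1}$ be the standard basis of $\R^{n+1,1}$, with $\epsilon_0$ timelike. Let $L>0$ be sufficiently small in terms of $g$, and put $\delta:=3L^2$ and $\eta:=L^3$.

\step{Step 1: axes, lenses and tunnels.} For $1\le j\le g$, set
\[
o_j:=\cosh(jL)\,\epsilon_0+\sinh(jL)\,\epsilon_3,\qquad e_j:=\cos(\pi j/g)\,\epsilon_1+\sin(\pi j/g)\,\epsilon_2,
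\]
and let $\gamma_j(s):=\cosh s\;o_j+\sinh s\;e_j$. For $i\ne j$ we have $|\langle e_i,e_j\rangle|<1$, and the geodesics $\gamma_i,\gamma_j$ are at distance $|i-j|L$ from each other. Write points in Fermi coordinates about $\gamma_j$ as
\[
p=\cosh\rho\;\gamma_j(s)+\sinh\rho\;\omega,\qquad \rho=\rho_j\ge0,
\]
where $\omega$ is a unit vector orthogonal to $o_j$ and $e_j$. Define
\[
\varphi_j^\pm:=\ell_{o_j\pm e_j}-e^L=e^{\mp s}\cosh\rho-e^L,\qquad
\psi_j:=\cosh s\cosh\rho-\sinh\rho-1+L^2 .
\]
The lens $\Lambda_j:=\{\varphi_j^+\le0,\ \varphi_j^-\le0\}$ is compact, and $|s|\le L$ and $\cosh\rho\le e^L$ on it. The tubes $W_j:=\{\rho_j\le\delta\}$ are pairwise disjoint.

On $\Lambda_j$ we have $\psi_j=(\cosh s-1)\cosh\rho+e^{-\rho}-1+L^2\le 2L^2+e^{-\rho}-1$. Hence
\begin{equation}\label{eq:psi}
\psi_j\le-L^2/2\qquad\text{on }\Lambda_j\cap\{\rho_j\ge\delta\}.
\end{equation}
For $i\ne j$ and $|s|\le L$,
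\[
\ell_{o_i\pm e_i}(\gamma_j(s))=\cosh s\,\cosh((i-j)L)\mp\langle e_i,e_j\rangle\sinh s\le1+|\langle e_i,e_j\rangle|\,L+O(L^2).
\]
Every point of $\Lambda_j\cap W_j$ lies within $\delta$ of such a point $\gamma_j(s)$. So $\varphi_i^\pm\le-cL$ on $\Lambda_j\cap W_j$, where $c>0$ depends only on $g$. In particular this set lies in $\Lambda_i\setminus W_i$, and \eqref{eq:psi} gives
\begin{equation}\label{eq:inactive}
\max(\varphi_i^+,\varphi_i^-,\psi_i)\le-L^2/2\qquad\text{on }\Lambda_j\cap W_j,\quad i\ne j .
\end{equation}

\step{Step 2: the hypersurface and its local models.} Define four kinds of zero sets:
\begin{align*}
\Sigma&:=\{\rmax(\text{all }\varphi_i^\pm,\ \text{all }\psi_i)=0\},&
\Sigma^0&:=\{\rmax(\text{all }\varphi_i^\pm)=0\},\\
\Sigma_j&:=\{\rmax(\varphi_j^+,\varphi_j^-,\psi_j)=0\},&
\Sigma_j^0&:=\{\rmax(\varphi_j^+,\varphi_j^-)=0\}.
\end{align*}
At a zero of $\rmax$, all arguments are nonpositive and the largest is at least $-\eta$. An argument smaller than $-3\eta$ can therefore be added or deleted near such a point. By \eqref{eq:psi} and \eqref{eq:inactive}, the following identities hold on neighborhoods of the indicated regions:
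\begin{equation}\label{eq:local}
\Sigma=\Sigma_j\ \text{ and }\ \Sigma^0=\Sigma_j^0\ \text{ in }W_j;\qquad
\Sigma_j=\Sigma_j^0\ \text{ outside }W_j;\qquad
\Sigma=\Sigma^0\ \text{ outside }\textstyle\bigcup_jW_j .
\end{equation}

Lemma \ref{lem:convex} applies to $\Sigma^0$ and $\Sigma_j^0$, whose defining functions are negative at $o_j$. They are therefore smooth spheres.

The set $\Sigma_j$ is invariant under rotations about $\gamma_j$. Fix $\omega$, and consider the plane $\HH^2$ spanned by $o_j,e_j,\omega$, with $\rho$ now allowed to take both signs. On the half $\rho\ge0$, the function $\psi_j$ equals $\ell_{o_j+\omega}-1+L^2$, and the latter function is positive for $\rho\le0$. Lemma \ref{lem:convex} applies in this plane, since the defining function is negative at $(s,\rho)=(0,\delta)$. It shows that the profile of $\Sigma_j$ is a smooth closed convex curve in the open half $\rho>0$. So $\Sigma_j$ is a smooth $S^1\times S^{n-1}$.

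The intersection $\Sigma_j^0\cap W_j$ consists of the two discs $\{e^{|s|}\cosh\rho=e^L,\ \rho\le\delta\}$. The rest of the profile of $\Sigma_j^0$ is an arc, which it shares with $\Sigma_j$. The complementary arc of the profile of $\Sigma_j$ sweeps out a cylinder joining the boundaries of the two discs. By \eqref{eq:local}, $\Sigma$ is a smooth embedded hypersurface, obtained from the sphere $\Sigma^0$ by removing $2g$ discs and attaching $g$ cylinders. Being embedded, it is orientable. It is thus homeomorphic to the required connected sum, and $\beta(\Sigma)=2+2g$.

\step{Step 3: counting critical points.} Let $v$ be a spacelike vector outside the planes $\spn(o_j,e_j)$, and let $\mu(\cdot)$ denote the number of critical points of $\ell_v$ on a hypersurface. By Lemma \ref{lem:convex}, $\mu(\Sigma^0)=\mu(\Sigma_j^0)=2$.

Write $v=v'+b\omega_0$, where $v'\in\spn(o_j,e_j)$, $b\ne0$, and $\omega_0$ is a unit vector orthogonal to $o_j$ and $e_j$. Then $\ell_v$ depends on $\omega$ only through the term $-b\sinh\rho\,\langle\omega_0,\omega\rangle$. Its critical points on $\Sigma_j$ are therefore its critical points on the two profile curves $\omega=\pm\omega_0$. Both curves lie in the plane spanned by $o_j,e_j,\omega_0$, and $v$ is a spacelike vector of this span. Lemma \ref{lem:convex} gives $\mu(\Sigma_j)=4$. Now \eqref{eq:local} yields
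\[
\mu(\Sigma)=\mu(\Sigma^0)+\sum_{j=1}^g\bigl(\mu(\Sigma_j)-\mu(\Sigma_j^0)\bigr)=2+2g=\beta(\Sigma).
\]
These vectors $v$ are dense among the spacelike ones, so $\Sigma$ is tight by Lemma \ref{lem:basic}(1).
\end{proof}

\section{Proof for Section \ref{sec:surfaces}}\label{app:surfaces}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
At a point $x\in T_\xi$ we have $v_\xi=f(x)+\nu$, where $\nu$ is the unit normal pointing toward $\xi$. By \eqref{eq:hess}, $A_\nu\le I$ there.

We begin with a parity observation:
\begin{equation}\label{eq:parity}
\text{if }x\in T_\xi\cap T_{\xi'}\text{ with }\xi\ne\xi',\text{ then }f^{-1}(f(x))\ne\{x\}.
\end{equation}
Indeed, $\xi$ and $\xi'$ are then the two ends of the normal geodesic at $f(x)$. Both open halves of this geodesic lie in open horoballs that miss $f(M)$. If $f^{-1}(f(x))=\{x\}$, the geodesic meets the closed surface exactly once, and transversally. This is impossible, because a properly embedded line in $\HH^3\cong\R^3$ has even intersection number with every closed surface.

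\step{Step 1: contact sets are points, arcs or circles.} Let $x\in T_\xi$. We claim that $A_\nu$ has an eigenvalue at most $-1$. Otherwise $A_{-\nu}<I$, and $x$ is a nondegenerate local minimum of $h_{f(x)-\nu}$. By Lemma \ref{lem:tpp}, $T_{\xi'}=\{x\}$ for $\xi'=[f(x)-\nu]$. Then $f^{-1}(f(x))=\{x\}$, which contradicts \eqref{eq:parity}.

So the largest eigenvalue of $\Hess h_{v_\xi}=I-A_\nu$ is at least $2$ on $T_\xi$. The set $T_\xi$ is connected, by Lemma \ref{lem:tpp}. If the Hessian is nondegenerate at one of its points, then $T_\xi$ is that single point.

Otherwise the two principal curvatures are distinct along $T_\xi$. The unit principal vector $X$ of the smaller one is then defined up to sign near $T_\xi$. Since $X(Xh_{v_\xi})\ge2$ on $T_\xi$, the equation $Xh_{v_\xi}=0$ defines a smooth one-dimensional submanifold near $T_\xi$ that contains it. A compact connected subset of such a submanifold is a point, an arc, or a circle.

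\step{Step 2: tilting a horosphere.} Fix $\xi$ and write $v=v_\xi$. Choose a null vector $v'$ with $\langle v,v'\rangle=-1$, and let $P:=\spn(v,v')^\perp$. Orthogonal projection maps $E_\xi$ isometrically onto the Euclidean plane $P$. Under this map, the functions $\ell_e$ with $e\in P$ are the linear functions. For a unit vector $e\in P$ and $\varepsilon>0$, the vector
\[
v^{\varepsilon e}:=v+\varepsilon e+\tfrac12\varepsilon^2v'
\]
is null, and every ideal point near $\xi$, other than $\xi$ itself, is represented by such a vector with small $\varepsilon$. We have $h_{v^{\varepsilon e}}=h_v+\varepsilon h_e+O(\varepsilon^2)$ uniformly, and $h_v\ge1$ with equality exactly on $T_\xi$. This has three consequences.
\begin{itemize}
\item[(a)] The set $T_\xi\cap\{h_e\le c\}$ is connected or empty for every $c$. To see this, fix $C\ge\frac12\max h_{v'}$. The sets $\{h_{v^{\varepsilon e}}\le1+\varepsilon c+C\varepsilon^2\}$ contain it and are connected by Lemma \ref{lem:tpp}. All their limit points as $\varepsilon\to0$ belong to it, so the principle stated before Lemma \ref{lem:tpp} applies.
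\item[(b)] As $\varepsilon\to0$, we have $\min_Mh_{v^{\varepsilon e}}=1+\varepsilon\min_{T_\xi}h_e+o(\varepsilon)$.
\item[(c)] If $\varepsilon_k\to0$, $e_k\to e$, and $x_k$ minimizes $h_{v^{\varepsilon_ke_k}}$ on $M$, then every limit point of $(x_k)$ lies in $T_\xi$ and minimizes $h_e$ there.
\end{itemize}
Statements (b) and (c) follow by comparing the value at a minimizer with the value at a point of $T_\xi$ that minimizes $h_e$.

By (a), the immersed plane curve $f|_{T_\xi}$ has the two-piece property with respect to lines. If $T_\xi$ is an arc, every linear function is monotone along it, so it is embedded as a segment. If $T_\xi$ is a circle, it is embedded as a convex curve, by the classical description of tight closed plane curves \cite{Kuiper70,CRbook}.

In all cases $f$ is injective on $T_\xi$. Hence $f^{-1}(f(x))=\{x\}$ for every $x\in O$, and by \eqref{eq:parity} the sets $T_\xi$ are pairwise disjoint. The set $\{(x,\xi):x\in T_\xi\}$ is compact. It follows that $O$ is compact and that $\xi$ depends continuously on $x\in O$. So does the normal $\nu_O:=v_\xi-f(x)$.

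\step{Step 3: there are finitely many circles.} A circle $T_\xi$ cannot separate $M$, for then $\{h_{v_\xi}\ge1+\varepsilon\}$ would be disconnected for small $\varepsilon$. In particular, it does not lie in a disc of $M$.

Suppose that $T_{\xi_k}$ is a circle for infinitely many distinct $\xi_k$. After passing to a subsequence, we may assume that $\xi_k\to\xi$ and $\xi_k=[v^{\varepsilon_ke_k}]$, with $\varepsilon_k\to0$ and $e_k\to e$. By (c), the sets $T_{\xi_k}$ eventually lie in any given neighborhood of the minimum set of $h_e$ on $T_\xi$. That set is a point or an arc, so it has a disc neighborhood. This contradiction completes the proof of part (1).

\step{Step 4: the boundary of $O$.} Define $\Phi(p):=\min_\xi\ell_{v_\xi}(p)$ for $p\in\HH^3$. This function is continuous, and $\Phi\ge1$ on $f(M)$. We claim that
\begin{equation}\label{eq:hull}
\Phi(p)=\ell_{v_\xi}(p)=1\quad\Longrightarrow\quad p\in\conv f(T_\xi)\subset E_\xi .
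\end{equation}
If not, there is a unit vector $e\in P$ with $\ell_e(p)<\min_{T_\xi}h_e$. By (b), $\ell_{v^{\varepsilon e}}(p)<\min_Mh_{v^{\varepsilon e}}$ for small $\varepsilon$. This means that $\Phi(p)<1$, a contradiction.

Now fix $\xi$, and use the upper half-space model with $\xi=\infty$ and $E_\xi=\{z=1\}$. The surface lies in $\{z\le1\}$. Let $\pi$ be the vertical projection onto $E_\xi$. Since $f$ is injective on $T_\xi$ and tangent to $E_\xi$ along it, $\pi\circ f$ embeds a neighborhood $V$ of $T_\xi$. Let $Q\subset E_\xi$ be the open disc bounded by $f(T_\xi)$ if $T_\xi$ is a circle, and let $Q=\varnothing$ otherwise. We show that, for $x$ sufficiently close to $T_\xi$,
\begin{equation}\label{eq:sides}
x\notin O\iff\pi f(x)\in Q .
\end{equation}

Suppose first that $x_k\to x_0\in T_\xi$, with $\pi f(x_k)\in Q$ and $x_k\in T_{\xi_k}$. Then $\xi_k\ne\xi$ and $\xi_k\to\xi$. The open horoball bounded by $E_{\xi_k}$ is a Euclidean ball tangent to $\{z=0\}$, with $f(x_k)$ on its boundary and with diameter $d_k\to\infty$. Since $f(x_k)$ has height less than $1$, this ball contains $\pi f(x_k)$ for large $k$. Its intersection with $E_\xi$ is then a disc of radius $\sqrt{d_k-1}$ that meets $Q$ and misses $\partial Q=f(T_\xi)$. This is impossible for large $k$.

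Suppose next that $x_k\to x_0\in T_\xi$, with $\pi f(x_k)\notin Q$. We have $\Phi\ge1$ at $f(x_k)$ and $\Phi\le1$ at $\pi f(x_k)$. So the vertical segment between these points contains a point $p_k$ with $\Phi(p_k)=1$. Choose $\xi_k$ with $\ell_{v_{\xi_k}}(p_k)=1$. Since $p_k\to f(x_0)$ and the contact sets are disjoint, $\xi_k\to\xi$.

By Step 3, for large $k$ either $\xi_k=\xi$ or $T_{\xi_k}$ is not a circle. In the first case $p_k=\pi f(x_k)\notin Q$, and in the second case $f(T_{\xi_k})$ is convex. In both cases \eqref{eq:hull} gives $p_k=f(x_k')$ for some $x_k'\in T_{\xi_k}$. Then $x_k'\to x_0$, so $x_k'\in V$ for large $k$. Because $\pi f(x_k')=\pi f(x_k)$, we conclude that $x_k=x_k'\in O$. This proves \eqref{eq:sides}.

Thus $O$ is a compact subsurface whose boundary is the union of the circles $T_\xi$. Along each circle, $M\setminus O$ lies on the inner side of the convex curve.

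\step{Step 5: the complementary pieces are annuli.} Let $Y$ be the closure of a component of $M\setminus O$. It is a compact surface with nonempty boundary. By Lemma \ref{lem:tpp}, no normal at a point outside $O$ has $A_\nu<I$. Applying this to both normals, and passing to the closure, we get $\lambda_1\ge1$ and $\lambda_2\le-1$ on $Y$. By \eqref{eq:hess},
\begin{equation}\label{eq:saddle}
\text{for spacelike }w,\text{ every critical point of }h_w\text{ in }Y\text{ is nondegenerate of index }1 .
\end{equation}

On the double cover $N|_Y$, the principal direction of $\lambda_1$ is a continuous line field. Along a boundary circle $f+\nu_O$ is constant, so the circle is a line of curvature. The line field is therefore tangent or orthogonal to each boundary circle. Doubling $N|_Y$ along its boundary gives a closed surface with a line field. Hence $\chi(Y)=0$, and $Y$ is an annulus or a M\"obius band.

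Suppose that $\partial Y$ is a single circle $T_\xi$. Then $h_{v_\xi}$ equals $1$ on $\partial Y$ and exceeds $1$ in the interior. For spacelike $w$ close to $v_\xi$, the function $h_w$ still attains its maximum over $Y$ in the interior. This contradicts \eqref{eq:saddle}. So $Y$ is an annulus, and part (2) is proved.

\step{Step 6: slicing an annulus.} Let $\Gamma_i=T_{\xi_i}$, $i=1,2$, be the boundary circles of $Y$. Put
\[
v_i:=v_{\xi_i},\qquad q:=-\langle v_1,v_2\rangle>0,\qquad g_i:=\ell_{v_i}-1 .
\]
On $f(Y)$ the functions $g_1,g_2$ are nonnegative and have no common zero. Near $f(Y)$, define $\tau:=g_1+g_2>0$ and $\theta:=g_1/\tau$. Let $y$ be the orthogonal projection of $\R^{3,1}$ onto the Euclidean plane $\spn(v_1,v_2)^\perp$. The equation of the hyperboloid reads
\[
(1+\theta\tau)\bigl(1+(1-\theta)\tau\bigr)=\tfrac q2\,(1+|y|^2).
\]
For $\theta\in[0,1]$, the left side has positive derivative in $\tau$. So $(\theta,y)$ are local coordinates on $\HH^3$ near every point of $f(Y)$, and we may regard $Y$ as immersed in $[0,1]\times\R^2$. In these coordinates $\Gamma_1$ and $\Gamma_2$ are convex curves in the planes $\theta=0$ and $\theta=1$, and $0<\theta<1$ on the interior of $Y$.

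Near $\Gamma_1$, the annulus is a graph $\theta=m(y)$ over an inner collar of the convex curve. Here we use Step 4 and the fact that $y\circ f$ and $\pi\circ f$ have the same differential along $\Gamma_1$, once $E_{\xi_1}$ is identified with $\R^2$ by $y$. By Step 1, $m$ vanishes to exactly second order along the curve, so $\sqrt m$ is a smooth defining function on the collar. For small $s>0$, the slice $C_s:=Y\cap\{\theta=s\}$ is therefore a single curve, which converges smoothly to $\Gamma_1$ as $s\to0$. The same holds at $\Gamma_2$. In particular, $Y\cap\{s\le\theta\le1-s\}$ is an annulus for small $s$, and $\theta$ has no interior critical points outside it.

Suppose that $\theta$ has an interior critical point on $Y$, with value $s$. We have
\[
\tau\,(\theta-s)=(1-s)g_1-sg_2=\ell_w+\text{const},\qquad w:=(1-s)v_1-sv_2,
\]
and $\langle w,w\rangle=2s(1-s)q>0$. By \eqref{eq:saddle}, the critical point is nondegenerate of index $1$. Each such point contributes $-1$ to the Euler characteristic of the annulus, which is zero. So $\theta$ has no critical point in the interior of $Y$. The slices $C_s$, $0<s<1$, thus form a smooth family of closed immersed plane curves.

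\step{Step 7: the normals match.} The annulus $Y$ is two-sided. Let $\nu$ be its unit normal that agrees with $\nu_O$ on $\Gamma_1$. Since $Y$ is transverse to the planes $\theta=s$ for $0<s<1$, the normal $\nu$ coorients each curve $C_s$ in its plane. Let $r(s)$ be the total curvature of $C_s$ toward this coorientation, divided by $2\pi$. It is an integer depending continuously on $s$, so it is constant.

Along $\Gamma_1$, the normal $\nu_O$ points into the horoball $\{g_1<0\}$. Near $\Gamma_1$, the normal $\nu$ therefore points to the side $\{\theta<m(y)\}$ of the graph. In the plane $\theta=s$, this is the side $\{m>s\}$ of $C_s$, which faces the interior of the convex curve. Hence $r=1$.

The same computation at $\Gamma_2$, with $1-\theta$ in place of $\theta$, gives $r=1$ if $\nu=\nu_O$ on $\Gamma_2$, and $r=-1$ if $\nu=-\nu_O$ there. So $\nu=\nu_O$ on both boundary circles. As $Y$ was arbitrary, $\nu_O$ extends to a continuous unit normal on $M$. Since $\HH^3$ is orientable, so is $M$.
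\end{proof}

\end{document}
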